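# A short proof of the Ševera–Strobl gauging criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ševera and Strobl proved that a generalized metric and a small Dirac structure $D$ form a Dirac–Riemannian foliation if and only if $D$ carries two connections solving the gauging equations of the two-dimensional sigma model. We give a simpler proof by finding the connections one after the other. The first is a Bott connection, given by a one-line formula, and the equations then determine the second. The construction is global and involves no choices. It also yields all solutions.

## 1. The theorem

Let $E$ be an exact Courant algebroid over an $n$-manifold $M$. Let $V\subset E$ be a generalized metric, that is, a positive definite subbundle of rank $n$. The gauging equations are stated in the splitting $E=TM\oplus T^*M$ in which $V$ is the graph of a Riemannian metric $g$. In this splitting the anchor is $\rho(X,\alpha)=X$, and

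$$
\begin{aligned}
\langle (X,\alpha),(Y,\beta)\rangle&=\alpha(Y)+\beta(X),\\
[(X,\alpha),(Y,\beta)]&=\big([X,Y],\ \mathcal L_X\beta-\iota_Yd\alpha+H(X,Y,\cdot)\big)
\end{aligned}
$$

for a closed 3-form $H$. Writing $u_\pm=(u,\pm\iota_ug)$, we have $V=\{u_+\}$ and $V^\perp=\{u_-\}$. We use the Courant algebroid rules

$$
\begin{gathered}
[x,fy]=f[x,y]+(\rho(x)f)\,y,\qquad [x,y]+[y,x]=(0,d\langle x,y\rangle),\\
\rho(x)\langle y,z\rangle=\langle[x,y],z\rangle+\langle y,[x,z]\rangle .
\end{gathered}
$$

The Levi-Civita connection on $TM$, on $T^*M$ and on their sum is denoted by $\nabla^g$.

Let $D\subset E$ be a *small Dirac structure*: an isotropic subbundle whose sections are closed under the bracket. Its rank is arbitrary, and $\rho|_D$ need not be injective or of constant rank.

Following [1], a *$D$-transverse generalized metric* is a rank $n$ subbundle $W$ such that $D\subset W\subset D^\perp$, $\langle w,w\rangle>0$ for $w\in W\setminus D$, and $[\Gamma(D),\Gamma(W)]\subset\Gamma(W)$. Put

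$$K=V\cap D^\perp .$$

The triple $(E,V,D)$ is a *Dirac–Riemannian foliation* if $D\oplus K$ is a $D$-transverse generalized metric.

For $e=(X,\alpha)\in D$, set $\rho_D(e)=X$, $\alpha_D(e)=\alpha$ and $\bar\rho_D(e)=\iota_Xg$. Write a pair of connections on $D$ as $\nabla^\pm=\nabla\pm\phi$, with $\phi\in\Omega^1(\operatorname{End}D)$. Define two sections of $D^*\otimes T^*M\otimes T^*M$ by

$$
A=\overline\nabla\bar\rho_D-\phi^*\alpha_D,\qquad
B=\overline\nabla\alpha_D-\phi^*\bar\rho_D-\tfrac12\iota_{\rho_D}H .
$$

Here, for a bundle map $\beta\colon D\to T^*M$,

$$
(\overline\nabla\beta)(e;u,v)=\big(\nabla^g_u(\beta e)-\beta(\nabla_ue)\big)(v),\qquad
(\phi^*\beta)(e;u,v)=\beta(\phi_ue)(v).
$$

The *gauging equations* are

$$
\operatorname{Sym}A=0,\qquad \operatorname{Alt}B=0, \tag{G}
$$

where Sym and Alt are the projections onto the parts symmetric and antisymmetric in $u,v$.

**Theorem** (Ševera–Strobl [1, Theorem 4]). *The triple $(E,V,D)$ is a Dirac–Riemannian foliation if and only if there are connections $\nabla^\pm$ on $D$ satisfying* (G).

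## 2. Previous work and what is new

The equations (G) are due to Chatzistavrakidis, Deser, Jonke and Strobl [2, 3]. When $D$ has maximal rank, they found an explicit solution by inverting the maps $\alpha_D\pm\bar\rho_D$; see [3] and also [4]. These maps are not invertible in smaller rank. Kotov and Strobl [5, 6] related the analogous equation with one connection to Riemannian foliations. Wright [7, §4] studied the minimally coupled case in a frame, and observed that for an invertible anchor one of the connections can be prescribed.

The only proof of the full theorem that I know is the original one. It computes the bracket $[e,u_+]$ and matches the result with (G), leaving the matching to the reader. We keep this calculation and write it out in §3.2. The rest of the proof in [1] has four steps:

1. Determine $(D\oplus K)^\perp$, and restate invariance as a bilinear condition on the two bundles $D^\perp\cap V$ and $D^\perp\cap V^\perp$.
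2. Convert this into membership of a tensor in the non-direct sum $D_+\otimes T^*M+T^*M\otimes D_-$, where $D_\pm=(\alpha_D\pm\bar\rho_D)(D)$. This is Lemma 5 of [1].
3. Choose local frames and local decompositions of that tensor, to obtain coefficients for both connections.
4. Glue the local solutions with a partition of unity.

**The proof below uses none of these steps.** They are replaced by one observation. Invariance says that the bracket of a section of $K$ with a section of $D$ lies in $D\oplus K$, and the $D$-component of this bracket is the connection $\nabla^-$ along $K$. Once $\nabla^-$ is extended to all directions, $\nabla^+$ is forced.

The formula for $\nabla^-$ is modelled on the Bott and Vrănceanu connections of foliation theory [8, 9]. What is new is its use for small Dirac structures to prove the theorem. The same argument gives a canonical solution in every rank and a description of all solutions (§4).

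## 3. Proof

### 3.1. Linear algebra

Since $D$ is isotropic and $V$ and $V^\perp$ are definite, $D\cap V=D\cap V^\perp=0$. So the map $V\to D^*$ given by the pairing is onto, because its transpose has kernel $D\cap V^\perp$. Its kernel $K$ is therefore a subbundle of rank $n-\operatorname{rk}D$, and

$$
D\longrightarrow (V/K)^*,\quad e\mapsto\langle e,\cdot\rangle,\quad\text{is a bundle isomorphism.} \tag{1}
$$

Thus $D\oplus K$ has rank $n$ and lies between $D$ and $D^\perp$. Also $\langle e+k,e+k\rangle=\langle k,k\rangle>0$ for $e\in D$ and $0\ne k\in K$. As $D$ is involutive, being a Dirac–Riemannian foliation just means

$$
[\Gamma(D),\Gamma(K)]\subset\Gamma(D\oplus K). \tag{2}
$$

### 3.2. The equations in terms of the bracket

For any pair $\nabla^\pm$, (G) is equivalent to the vanishing of the single tensor $T=2\operatorname{Sym}A-2\operatorname{Alt}B$. We claim that

$$
T(e;u,v)=\big\langle [e,u_+]+\nabla^-_ue,\ v_-\big\rangle-\big\langle\nabla^+_ve,\ u_+\big\rangle \tag{3}
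$$

for all $e=(X,\alpha)\in\Gamma(D)$ and all vector fields $u,v$.

Since $(\alpha_D\pm\bar\rho_D)(e)(v)=\langle e,v_\pm\rangle$, the definitions give

$$
(B\pm A)(e;u,v)=\langle\nabla^g_ue-\nabla^\pm_ue,\ v_\pm\rangle-\tfrac12H(X,u,v).
$$

Substitute this into $T(e;u,v)=(B+A)(e;v,u)-(B-A)(e;u,v)$. The terms containing $\nabla^\pm$ are those in (3). The remaining terms are

$$
\langle\nabla^g_ve,u_+\rangle-\langle\nabla^g_ue,v_-\rangle+H(X,u,v)
=(\mathcal L_Xg-d\alpha+\iota_XH)(u,v).
$$

This equals $\langle[e,u_+],v_-\rangle$, because

$$
[e,u_+]=[X,u]_++\big(0,\ \iota_u(\mathcal L_Xg-d\alpha+\iota_XH)\big).
$$

This proves (3).

### 3.3. Connections give invariance

Suppose $T=0$, and let $e\in\Gamma(D)$ and $u_+\in\Gamma(K)$. The last term of (3) vanishes, so $[e,u_+]+\nabla^-_ue$ is orthogonal to every $v_-$ and hence lies in $V$. It also lies in $D^\perp$, since $D$ is isotropic and

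$$\langle[e,u_+],e'\rangle=-\langle u_+,[e,e']\rangle=0\qquad\text{for } e'\in\Gamma(D).$$

Therefore

$$
[e,u_+]+\nabla^-_ue\in\Gamma(K)\qquad\text{for all }e\in\Gamma(D),\ u_+\in\Gamma(K), \tag{4}
$$

which gives (2).

### 3.4. Invariance gives connections

Let $p\colon E\to D$ be the orthogonal projection for the Euclidean metric $g\oplus g^{-1}$. It kills $K$, because $(g\oplus g^{-1})(u_+,\cdot)=\langle u_+,\cdot\rangle$. Split each vector field $g$-orthogonally as $u=u'+u''$, with $u'\in\rho(K)$ and $u''\perp\rho(K)$. Define

$$
\boxed{\ \nabla^-_ue=p\big([u'_+,e]+\nabla^g_{u''}e\big).\ } \tag{5}
$$

This is a connection on $D$. Replacing $e$ by $fe$ produces the extra term $(u'f+u''f)e=(uf)e$. It is $C^\infty(M)$-linear in $u$, because $[u'_+,e]=-[e,u'_+]$ and $p$ kills the extra term $(\rho(e)f)\,u'_+$ in $[e,fu'_+]$.

Now assume (2). For $u_+\in\Gamma(K)$ we have $[e,u_+]+\nabla^-_ue=(1-p)[e,u_+]$, so (4) holds.

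Let $T_0$ be the tensor $T$ obtained by taking both connections equal to $\nabla^-$. By (3) and (4), $T_0(e;u,v)=0$ whenever $u_+\in K$. So by (1) there is a unique $\psi\in\Omega^1(\operatorname{End}D)$ with

$$
T_0(e;u,v)=\langle\psi_ve,u_+\rangle .
$$

Put $\nabla^+=\nabla^-+\psi$. Then $T=0$ by (3). This proves the theorem. $\qquad\blacksquare$

## 4. All solutions

**Corollary.** *Let $(E,V,D)$ be a Dirac–Riemannian foliation. A connection $\nabla^-$ on $D$ belongs to a solution $(\nabla^+,\nabla^-)$ of* (G) *if and only if*

$$
\nabla^-_ue=p[u_+,e]\qquad\text{for all }e\in\Gamma(D),\ u_+\in\Gamma(K). \tag{6}
$$

*In that case $\nabla^+$ is unique. The solutions form an affine space modelled on $\Gamma(D\otimes\operatorname{End}D)$, with a canonical base point given by* (5).

*Proof.* Given (2), condition (6) is equivalent to (4). Section 3.3 shows that (4) is necessary. The construction of $\psi$ in §3.4 uses only (4), so (4) is also sufficient. By (3), the pair $(\nabla^-+\psi,\nabla^-)$ is a solution only for that $\psi$.

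Finally, the connections satisfying (6) form an affine space over the $\operatorname{End}D$-valued 1-forms that vanish on $\rho(K)$. By (1), these are the sections of $D\otimes\operatorname{End}D$. $\qquad\blacksquare$

In particular, if $D$ has maximal rank then $K=0$, and every connection $\nabla^-$ on $D$ has exactly one partner $\nabla^+$.
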